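\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\A}{\textup{(A)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

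\begin{document}

\title{\Large $L_\infty$-estimates for the torsion function without volume doubling:\\
a characterization, and the case of homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the symmetric Markov semigroups for which torsion functions are bounded
by a constant times the reciprocal of the ground state energy. The condition is that the
laws of $(X_t,X_{2t})$ and $(X_{2t},X_t)$ stay uniformly non-singular. We then show that
a homogeneous Riemannian manifold has this property if and only if the bottom of its
spectrum is zero; this includes manifolds of exponential volume growth. For isotropic
unimodal L\'evy processes we obtain a constant that depends only on the dimension.
\end{abstract}

\section{Introduction and main results}\label{sec_intro}

Let $D\subseteq\R^d$ be open, and suppose that the ground state energy
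$E_0(-\Delta_D):=\inf\sigma(-\Delta_D)$ of the Dirichlet Laplacian is positive.
Then the torsion function $u_D=(-\Delta_D)^{-1}\ind$, which is the expected lifetime of
Brownian motion in $D$, satisfies
\begin{equation}\label{torsion}
  \|u_D\|_\infty \le \frac{C}{E_0(-\Delta_D)}
\end{equation}
with $C$ independent of $D$; see \cite{beca09}, and \cite{baca94} for simply connected
planar domains. Vogt \cite{vog19} obtained $C=\frac d8+0.61\sqrt d+1$, for all selfadjoint
operators whose semigroup is dominated by the free heat semigroup.
The estimate has been carried over to rotationally symmetric stable processes
\cite{gism10,pan22}, to manifolds of non-negative Ricci curvature \cite{ber17} and to
doubling Dirichlet spaces with sub-Gaussian heat kernel bounds \cite{mawa22}.
It fails in hyperbolic space. If the Ricci curvature is merely bounded below, it is
known for domains whose ground state energy exceeds a threshold \cite{abm21}.

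In all these results, \eqref{torsion} is obtained for arbitrary domains only on spaces of
polynomial volume growth. Indeed, the method of weighted estimates used in \cite{vog19}
passes from $L_2$ to $L_\infty$ through the volume of balls. We show that volume growth
is not what decides the question. Theorems~\ref{main} and~\ref{manifold} give a necessary
and sufficient condition for \eqref{torsion} that does not involve a metric.
In Theorem~\ref{homog} we use it to determine all homogeneous manifolds on which
\eqref{torsion} holds.

\smallskip
We work in the following setting.
\begin{itemize}
\item[\A]
$(M,m)$ is a $\sigma$-finite measure space and $L\ge0$ is a selfadjoint operator in
$L_2(M)$. The semigroup $P_t:=e^{-tL}$ is given by a Markov transition function
$P_t(x,dy)$ that is measurable in $(t,x)$ and satisfies $P_t(x,M)=1$.
\end{itemize}
A selfadjoint operator $H$ in $L_2(\Omega)$, where $\Omega\subseteq M$ is measurable,
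is called \emph{dominated} if
\[
  |e^{-tH}f|\le P_t|f| \qquad \bigl(t\ge0,\ f\in L_2(\Omega)\bigr).
\]
For $L=-\Delta$ this covers Dirichlet boundary conditions, non-negative potentials and
magnetic fields. With $E_0(H):=\inf\sigma(H)$ we put
\[
  q(H):=E_0(H)\,\|H^{-1}\|_{\infty\to\infty},\qquad
  Q(L):=\sup\bigl\{q(H);\ H\text{ dominated},\ E_0(H)>0\bigr\}.
\]
Thus $Q(-\Delta)<\infty$ implies \eqref{torsion}. By a \emph{density} we mean a function
$f\ge0$ with $\int f\,dm=1$. The quantity that governs $Q(L)$ is
\[
  \theta(L):=\inf\Bigl\{\bigl\langle\sqrt{P_tf},\,P_t\sqrt{P_tf}\,\bigr\rangle;\
  t>0,\ f\text{ a density}\Bigr\}\in[0,1].
\]

\begin{theorem}\label{main}
Under Assumption~\A\ one has $Q(L)<\infty$ if and only if $\theta:=\theta(L)>0$.
More precisely,
\[
  \frac1{200}\ln\frac1\theta\le Q(L)\le\frac{32}{\theta^2}\ln\frac2\theta\,.
\]
\end{theorem}

\begin{remark}\label{main-rem}
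(a) Let $\aff(\mu,\nu):=\int\sqrt{d\mu\,d\nu}$ be the Hellinger affinity of two probability
measures, and let $X$ be the Markov process with initial density $f$. With respect to the
symmetric measure $P_t(y,dz)\,m(dy)$, the laws of $(X_t,X_{2t})$ and $(X_{2t},X_t)$ have
the densities $P_tf(y)$ and $P_tf(z)$. Hence
\begin{equation}\label{flip}
  \bigl\langle\sqrt{P_tf},P_t\sqrt{P_tf}\,\bigr\rangle
  =\aff\bigl(\operatorname{law}(X_t,X_{2t}),\,\operatorname{law}(X_{2t},X_t)\bigr).
\end{equation}
So $Q(L)$ is finite precisely if an observer who is shown the two positions can never
tell with near certainty which of them came first.

(b) On $\R^d$ one computes $\theta(-\Delta)=(4/5)^{d/2}$. In view of \cite{vog19},
the logarithm in the lower bound of Theorem~\ref{main} is therefore of the correct order.
We do not claim that the upper bound is of the correct order; see also
Remark~\ref{linear}.
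\end{remark}

On manifolds, the condition is necessary already for Dirichlet Laplacians.

\begin{theorem}\label{manifold}
Let $M$ be a stochastically complete Riemannian manifold with heat kernel $p_t$.
Then there exists $C$ such that \eqref{torsion} holds for all open $D\subseteq M$ with
$E_0(-\Delta_D)>0$ if and only if
\begin{equation}\label{kernel-cond}
  \inf_{x\in M,\ t>0}\ \iint\sqrt{p_t(x,y)}\;p_t(y,z)\sqrt{p_t(x,z)}\,dy\,dz>0.
\end{equation}
\end{theorem}

Taking $D=M$ one sees that \eqref{torsion} forces $E_0(-\Delta_M)=0$.
Our next result says that there is no other obstruction if $M$ is homogeneous,
i.e., if its isometry group acts transitively.

\begin{theorem}\label{homog}
For a connected homogeneous Riemannian manifold $M$, the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $Q(-\Delta_M)<\infty$.
\item[\textup{(ii)}] Estimate \eqref{torsion} holds, with one constant $C$, for all open
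$D\subseteq M$ with $E_0(-\Delta_D)>0$.
\item[\textup{(iii)}] $E_0(-\Delta_M)=0$.
\item[\textup{(iv)}] The identity component of the isometry group of $M$ is amenable and
unimodular.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The equivalence of (iii) and (iv) is known, cf.\ \cite{sawo06}; the point is that they
imply (i). The theorem applies to every left-invariant metric on a connected solvable
unimodular Lie group. The simplest example of exponential growth is Sol, i.e., $\R^3$ with
the metric $e^{-2z}dx^2+e^{2z}dy^2+dz^2$. To our knowledge, \eqref{torsion} was not known
on any manifold of exponential volume growth.

(b) The analogue of Theorem~\ref{homog} for Cayley graphs is false. Let $\mu_t$ be the law
of the continuous time simple random walk on a group of positive asymptotic entropy.
Projecting to the first coordinate in \eqref{flip} gives $\theta\le\aff(\mu_n,\mu_{2n})$.
By the Shannon theorem for random walks this tends to $0$, so $Q=\infty$.
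An amenable example is the lamplighter group over $\mathbb Z^3$.
We refer to \cite{kave83} for these facts.
\end{remark}

Theorem~\ref{main} is also easy to apply to jump processes. A L\'evy process on $\R^d$ is
\emph{isotropic unimodal} if its laws have the form $\mu_t=a_t\delta_0+p_t(x)\,dx$ with
$p_t$ radial and radially non-increasing.

\begin{corollary}\label{cor}
Let $L$ be as in Assumption~\A.

\textup{(a)} If $-L$ generates an isotropic unimodal L\'evy process on $\R^d$, then
$Q(L)\le C_d$, where $C_d$ depends only on $d$.

\textup{(b)} One has $\theta(\varphi(L))\ge\frac12\theta(L)$ for every Bernstein function
$\varphi$ with $\varphi(0)=0$. In particular, if $Q(L)<\infty$, then $Q(\varphi(L))$ is
bounded uniformly in $\varphi$.

\textup{(c)} If $Q(L)<\infty$, then $(P_t)$ is a bounded analytic semigroup on $L_1(M)$.
In particular, $\int|\partial_tp_t(x,y)|\,dy\le C/t$ for all $t>0$ on every homogeneous
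manifold with $E_0(-\Delta_M)=0$.
\end{corollary}

Part (a) needs no scaling condition on the process and no assumption on the domain.
It complements the recent paper \cite{kmpw26}, which identifies the exponential decay rate
of survival probabilities of L\'evy processes for a fixed starting point.

Section~\ref{sec_roots} contains the two estimates behind Theorem~\ref{main}, and
Section~\ref{sec_lie} a coupling result for Brownian motion on Lie groups.
The results stated above are deduced in Section~\ref{sec_proofs}.

\section{The method of square roots}\label{sec_roots}

Assumption~\A\ is in force in this section. For a density $w$ and $\tau\ge0$ we write
\[
  \vartheta(w,\tau):=\langle\sqrt w,P_\tau\sqrt w\,\rangle
  =\iint\sqrt{w(y)w(z)}\,P_\tau(y,dz)\,m(dy),
\]
so that $\theta(L)=\inf_{f,t}\vartheta(P_tf,t)$. The double integral shows that
$\vartheta$ is concave in $w$. By the spectral theorem and Jensen's inequality,
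$\vartheta$ is non-increasing in $\tau$, and
\begin{equation}\label{logconv}
  \vartheta(w,c\tau)\ge\vartheta(w,\tau)^c\qquad(c\ge1).
\end{equation}
Moreover, $\sqrt{P_sw}\ge P_s\sqrt w$, which gives
\begin{equation}\label{shift}
  \vartheta(P_sw,\tau)\ge\vartheta(w,\tau+2s).
\end{equation}
Square roots of transition probabilities are a familiar source of almost invariant
functions in the entropy theory of random walks; see, e.g., \cite{erka10}.
Here we only need that a fixed portion of $\sqrt{P_tf}$ has low energy.

\begin{theorem}\label{decay}
Let $H$ be dominated, let $s,\tau>0$, and put $\vartheta_0:=\inf_f\vartheta(P_sf,\tau)$,
where $f$ runs through all densities. Then
\[
  \|e^{-(s+\tau)H}\|_{\infty\to\infty}^2
  \le1-\tfrac12\bigl(\vartheta_0-e^{-\tau E_0(H)}\bigr)_+^2 .
\]
\end{theorem}

\begin{proof}
We regard $e^{-tH}$ as an operator on functions on $M$, by restriction to $\Omega$ and
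extension by $0$. Because of the domination it extends to $L_1+L_\infty$, and the
domination persists. Let $\|h\|_\infty\le1$, and put $h_1:=e^{-\tau H}h$ and
$h_2:=e^{-sH}h_1$. For real-valued $\psi$ define
\[
  K\psi:=P_\tau\psi-\Re\bigl(\overline{h_1}\,e^{-\tau H}(h\psi)\bigr).
\]
Then $0\le K\psi\le2P_\tau\psi$ for $\psi\ge0$, and $K\ind=1-|h_1|^2$.

Let $f$ be a density, $w:=P_sf$ and $u:=\sqrt w$. Since $K$ is positivity preserving,
we have $(Ku)^2\le K\ind\cdot Kw$. Together with $|h_2|^2\le P_s|h_1|^2$ this yields
\[
  \langle u,Ku\rangle^2\le\int w\,K\ind\,dm\cdot\int Kw\,dm
  \le2\int f\,(1-P_s|h_1|^2)\,dm\le2\int f\,(1-|h_2|^2)\,dm.
\]
On the other hand,
\[
  \langle u,Ku\rangle=\vartheta(w,\tau)-\Re\langle e^{-\tau H}(hu),h_1u\rangle
  \ge\vartheta_0-e^{-\tau E_0(H)}.
\]
As $f$ is arbitrary, we obtain
$1-|h_2|^2\ge\frac12(\vartheta_0-e^{-\tau E_0(H)})_+^2$ almost everywhere.
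\end{proof}

\begin{remark}\label{linear}
On $\R^d$ one has $\vartheta_0=(1+\frac{\tau}{4s})^{-d/2}$. The choice $\tau=1/E_0(H)$,
$s=d\tau$ gives $q(H)\le15(d+1)$. Thus Theorem~\ref{decay} recovers the linear dependence
on the dimension, though not the constant $\frac18$ of \cite{vog19}.
\end{remark}

For the converse we need to control a potential along the whole path up to time~$t$.
So we have to pass from $P_tf$ to a time average, and concavity works in the wrong
direction. We use the symmetry of $P_t$ instead, adapting an argument by which Aldous
\cite{ald82} compared mixing times of reversible chains.

\begin{lemma}\label{average}
Let $f$ be a strictly positive density, $t>0$ and $g:=\frac1t\int_0^tP_sf\,ds$. Then
\[
  \vartheta(g,3t)\le5\,\vartheta(P_{3t}f,3t)^{1/14}.
\]
\end{lemma}

\begin{proof}
Write $f_s:=P_sf$ and $\eta:=\vartheta(f_{3t},3t)$. For $\sigma\in[t,3t]$ we infer from
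\eqref{shift} and \eqref{logconv} that
$\eta\ge\vartheta(f_\sigma,7t)\ge\vartheta(f_\sigma,2t)^{7/2}$, i.e.,
\begin{equation}\label{seventh}
  \|P_t\sqrt{f_\sigma}\,\|_2\le\eta^{1/7}.
\end{equation}
Let $\chi_s:=f_s/(tg)$; then $\int_0^t\chi_s\,ds=1$. For $\sigma\in[t,3t]$ define
\[
  F_\sigma:=\int_0^tP_{\sigma-s}(\chi_s\sqrt g\,)\,ds,\qquad
  r_\sigma:=\int_0^tP_{\sigma-s}\chi_s\,ds.
\]
Since $P_{\sigma-s}(\chi_sg)=f_\sigma/t$, the Cauchy--Schwarz inequality shows that
$F_\sigma^2\le r_\sigma f_\sigma$. For $s\in[0,t]$ we have
$[t,2t]\subseteq[t-s,3t-s]\subseteq[0,3t]$, so by Tonelli's theorem
\[
  \int_t^{3t}r_\sigma\,d\sigma\le3t,\qquad
  \int_t^{3t}F_\sigma\,d\sigma\ge\int_t^{2t}P_\tau\sqrt g\,d\tau
\]
pointwise. Using the symmetry of the semigroup and substituting $\tau=2\sigma-s-s'$,
we also obtain
\begin{align*}
  \int_t^{3t}\|F_\sigma\|_2^2\,d\sigma
  &=\int_0^t\!\!\int_0^t\!\!\int_t^{3t}
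    \bigl\langle\chi_s\sqrt g,P_{2\sigma-s-s'}(\chi_{s'}\sqrt g\,)\bigr\rangle
    \,d\sigma\,ds\,ds'\\
  &\le\frac12\int_0^{6t}\vartheta(g,\tau)\,d\tau\le3t.
\end{align*}

Now let $\psi:=P_t\sqrt g$ and $b>0$. The set $\{(\sigma,y);\ r_\sigma(y)>b^2\}$ has measure
at most $3t/b^2$ with respect to $\psi(y)^2\,d\sigma\,m(dy)$. On its complement,
$F_\sigma\le b\sqrt{f_\sigma}$. Therefore, by the Cauchy--Schwarz inequality and
\eqref{seventh},
\[
  t\,\vartheta(g,3t)\le\int_t^{3t}\langle\psi,F_\sigma\rangle\,d\sigma
  \le b\int_t^{3t}\langle\psi,\sqrt{f_\sigma}\,\rangle\,d\sigma+\frac{3t}{b}
  \le t\Bigl(2b\,\eta^{1/7}+\frac3b\Bigr).
\]
Optimizing in $b$ gives the assertion, because $2\sqrt6<5$.
\end{proof}

We can now construct a potential that produces a large ground state energy but is hardly
noticed by the process.

\begin{proposition}\label{potential}
Let $N\ge2$ and $\theta(L)<e^{-100N}$. Then there exist $t>0$, a density $f$ and a
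measurable set $A\subseteq M$ such that, with $\Lambda:=N/t$ and $V:=2\Lambda\ind_A$,
\[
  E_0(L+V)\ge\Lambda,\qquad\int_0^t\langle V,P_sf\rangle\,ds\le e^{-N}.
\]
\end{proposition}

\begin{proof}
Choose $f$ and $t$ with $\vartheta(P_{3t}f,3t)<e^{-100N}$. The left hand side is continuous
in $f\in L_1$, since $\|\sqrt w-\sqrt{w'}\|_2^2\le\|w-w'\|_1$. So we may assume that $f$ is
strictly positive. Let $g$ be as in Lemma~\ref{average}, $u:=\sqrt g$, $\tau:=\frac32t$ and
$k(s):=e^{\Lambda(\tau-|s-\tau|)}$. Define
\[
  \phi:=\int_0^\infty k(s)P_su\,ds,\qquad\phi_0:=\int_\tau^\infty k(s)P_su\,ds\le\phi.
\]
Then $\phi>0$, and integration by parts shows that $\phi$ lies in the domain of $L$, with
\[
  L\phi=u+\Lambda\phi-2\Lambda\phi_0.
\]
Let $A:=\{2\Lambda\phi_0>u\}$. On $A$ we have $V\phi\ge2\Lambda\phi_0$, and outside $A$ we
have $u\ge2\Lambda\phi_0$. Thus $(L+V)\phi\ge\Lambda\phi$, which implies
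$e^{-s(L+V)}\phi\le e^{-\Lambda s}\phi$ for all $s\ge0$. By the Schur test,
$E_0(L+V)\ge\Lambda$.

Finally, $\|\phi_0\|_2\le\Lambda^{-1}e^{\Lambda\tau}\|P_\tau u\|_2$, and hence
$\int_Ag\,dm\le4\Lambda^2\|\phi_0\|_2^2\le4e^{3N}\vartheta(g,3t)$.
With Lemma~\ref{average} we conclude that
\[
  \int_0^t\langle V,P_sf\rangle\,ds=2N\int_Ag\,dm\le40Ne^{3N}e^{-100N/14}\le e^{-N}.\qedhere
\]
\end{proof}

\section{Coupling on amenable Lie groups}\label{sec_lie}

In this section $G$ is a connected, simply connected Lie group whose Lie algebra $\fg$ is
\emph{amenable}, i.e., the quotient of $\fg$ by its radical is of compact type.
We do not assume that $G$ is unimodular, because this property does not pass to quotients.
Fix a scalar product on $\fg$, let $W$ be the Brownian motion in $\fg$ with covariance
$2t\,\mathrm{Id}$, and let $X$ solve the Stratonovich equation $dX=X\circ dW$, $X_0=e$.
The generator of $X$ is the sum of the squares of an orthonormal basis of left-invariant
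vector fields. The laws $\mu_t$ of $X_t$ form a convolution semigroup, and they are
invariant under inversion.

Let $\ov(\mu,\nu):=\int d\mu\wedge d\nu$ be the overlap of two probability measures.
It is the largest probability with which they can be coupled to agree, and $\ov\le\aff$.
Both $\ov$ and $\aff$ are jointly concave, and they do not decrease under measurable maps.
Our goal is the following estimate.

\begin{theorem}\label{coupling}
There exist $C\ge1$ and $c>0$ such that
\[
  \int_G\ov(\mu_{Ct},\delta_g*\mu_{Ct})\,d\mu_t(g)\ge c\qquad(t\ge1).
\]
\end{theorem}

A model for this statement is Barlow's observation \cite{bar05} that random walks on the
lamplighter graph can be coupled at every scale although the elliptic Harnack inequality
fails. We shall use three known facts.
\begin{itemize}
\item[(F1)] $G$ has polynomial volume growth if $\ad Z$ has purely imaginary spectrum for
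all $Z\in\fg$ (\cite{gui73,jen73}).
\item[(F2)] If $G$ has polynomial growth, then it is unimodular, the volume $v(r)$ of balls
satisfies $v(2r)\le Cv(r)$, and the density of $\mu_t$ is at least $c/v(\sqrt t\,)$ on the
ball $B(e,\sqrt t\,)$, for all $r,t>0$. On an arbitrary unimodular Lie group, the two
estimates hold for bounded $r$ and $t$ (\cite[Chapters V and VIII]{vsc92}).
\item[(F3)] $\fg$ has a faithful finite-dimensional representation in which all nilpotent
ideals act by nilpotent operators (Ado's theorem, \cite[Chapter I, \S7]{bou}).
\end{itemize}
If the estimates in (F2) hold at time $t$, then $\mu_t(B(e,\frac12\sqrt t\,))\ge c'$, and
$\ov(\mu_t,\delta_g*\mu_t)\ge c'$ for all $g$ in this ball. Therefore
\begin{equation}\label{polycase}
  \int_G\ov(\mu_t,\delta_g*\mu_t)\,d\mu_t(g)\ge(c')^2 .
\end{equation}

All representations below are real and finite-dimensional. If $\rho$ is irreducible, then
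$\rho(\fg)$ is reductive. Its semisimple part is of compact type, and its centre lies in
the commutant, which is a division algebra. Hence, for a suitable scalar product,
$\rho(g)$ is $e^{\lambda(g)}$ times an orthogonal map, where $\lambda\colon G\to\R$ is a
homomorphism. We call $\lambda$ the \emph{weight} of $\rho$ and use the same letter for its
differential. All eigenvalues of $\rho(Z)$, $Z\in\fg$, have real part $\lambda(Z)$.
A representation is \emph{neutral} if all its composition factors have weight $0$.
Ideals of $\fg$ are regarded as representations via $\Ad$.

\begin{lemma}\label{norms}
Let $\rho$ be a representation of $G$ and $\eps>0$. There exists $C$ such that, for every
$T\ge1$, with probability at least $1-\eps$,
\[
  \sup_{s\le T}\|\rho(X_s)^{\pm1}\|\le e^{C\sqrt T}.
\]
If $\rho$ is neutral, then the bound can be replaced by $CT^C$.
\end{lemma}

\begin{proof}
In a suitable basis, $\rho$ is block triangular with $k$ diagonal blocks, the $i$-th of which
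is $e^{\lambda_i}$ times an orthogonal matrix. Put
\[
  a:=\max_i\sup_{s\le T}|\lambda_i(X_s)|,\qquad
  b:=\max_{j\in\mathbb N_0,\ j\le T}\ \sup_{0\le r\le1}\|\rho(X_j^{-1}X_{j+r})^{\pm1}\|.
\]
Each $\lambda_i(X_s)$ is a multiple of a real Brownian motion, so $\E a\le C\sqrt T$, and
$a=0$ in the neutral case. Since $\rho(X)^{\pm1}$ solve linear stochastic differential
equations, $\E b\le CT$.

Write $\rho(X_s)$ as the product of at most $2T$ increments over time intervals of length
at most $1$. Split each increment into its block diagonal part and a strictly triangular
part of norm at most $2b$, and expand. Terms with $k$ or more strictly triangular factors
vanish, and a product of consecutive diagonal factors has norm at most $e^{2a}$.
Hence $\|\rho(X_s)\|\le k(4Tb)^ke^{2ka}$. The same argument applies to the inverse, and
Markov's inequality completes the proof.
\end{proof}

The next lemma provides the ideal on which we are going to run an induction.

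\begin{lemma}\label{structure}
Assume that $\fg$ is not neutral. Then there exists an abelian ideal $\fb=\fw\oplus\fa$ of
$\fg$ with the following properties.

\textup{(a)} $\fa$ is a neutral ideal, and $\fb/\fa$ is irreducible with weight
$\lambda\ne0$.

\textup{(b)} The Lie algebra $\bar\fg:=\ad(\fg)|_\fb$ decomposes as $\bar\fg_0\oplus\cB$.
Here $\bar\fg_0$ is a subalgebra that leaves $\fw$ and $\fa$ invariant, and $\cB$ is an
abelian ideal whose elements map $\fw$ into $\fa$ and vanish on $\fa$.

\textup{(c)} $\fa$ is spanned by the vectors $Bw$ with $B\in\cB$ and $w\in\fw$.
\end{lemma}

\begin{proof}
Let $\fb$ be a non-neutral ideal of smallest dimension, and let $\fa$ be maximal among the
ideals of $\fg$ properly contained in $\fb$. Then (a) holds. Choose $Z\in\fg$ with
$\lambda(Z)=1$. For $r\in\R$ let $\fg_r\subseteq\fg$ be the spectral subspace of $\ad Z$
for the eigenvalues with real part $r$. Then $[\fg_r,\fg_{r'}]\subseteq\fg_{r+r'}$ and
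$\fa=\fb\cap\fg_0$, and $\fb=\fw\oplus\fa$ with $\fw:=\fb\cap\fg_1\ne\{0\}$.

We have $[\fw,\fw]\subseteq\fb\cap\fg_2=\{0\}$ and $[\fg_r,\fa]\subseteq\fa\cap\fg_r=\{0\}$
for $r\ne0$. Thus the centre of $\fb$ contains $\fw$. It is an ideal of $\fg$ and not
neutral, so it equals $\fb$. We also see that $\fg_r$ acts trivially on $\fb$ unless
$r\in\{0,-1\}$. This gives (b), with $\bar\fg_0:=\ad(\fg_0)|_\fb$ and
$\cB:=\ad(\fg_{-1})|_\fb$. By (b), the subspace $\fw+\operatorname{span}\cB\fw$ is an ideal.
It is not neutral, so it equals $\fb$, and (c) follows.
\end{proof}

We shall condition on the motion transversal to an abelian ideal $\fb$, which is a standard
device on solvable groups. Decompose $W=W'+W''$ into its independent components in $\fb$ and
$\fb^\perp$, and let $dY=Y\circ dW''$, $Y_0=e$. By the product rule,
\begin{equation}\label{skew}
  X_t=\exp\Bigl(\int_0^t\Ad(Y_s)\,dW'_s\Bigr)\,Y_t,\qquad\Ad(X_t)|_\fb=\Ad(Y_t)|_\fb\,.
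\end{equation}
Given $W''$, the stochastic integral is a centred Gaussian vector.

\begin{proposition}\label{fibre}
Assume that $\fg$ is not neutral. Then there exist an abelian ideal $\fc\ne\{0\}$ and
constants $C,R_0,c>0$ such that
\[
  \ov(\mu_{CR^2},\delta_{\exp v}*\mu_{CR^2})\ge c\qquad
  \bigl(R\ge R_0,\ v\in\fc,\ |v|\le e^{R/2}\bigr).
\]
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{structure}. Let $\fc:=\fa$ if $\fa\ne\{0\}$, and
$\fc:=\fb$ otherwise. Put $k:=\dim\cB$, $T:=(2k+1)R^2$ and $A_s:=\Ad(X_s)|_\fb$.
Constants in this proof do not depend on $R$.

\emph{Step 1: reduction to a control problem.}
Consider the random norm
\[
  |v|_X:=\inf\Bigl\{\|h\|_{L_2(0,T;\fb)};\ \int_0^TA_sh_s\,ds=v\Bigr\}=|\Sigma^{-1/2}v|
  \qquad(v\in\fb),
\]
where $\Sigma:=\int_0^TA_sA_s^*\,ds$. By \eqref{skew}, given $W''$, the elements $X_T$ and
$\exp(v)X_T$ are the images under the same map of Gaussian vectors with covariance $2\Sigma$
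and means $0$ and $v$. If $|v|_X\le1$, then these Gaussian laws have overlap at least
$\frac12$. By concavity,
\[
  \ov(\mu_T,\delta_{\exp v}*\mu_T)\ge\tfrac12\,\mathbb P(|v|_X\le1).
\]
It is therefore enough to show for large $R$ that, with probability bounded away from~$0$,
\begin{equation}\label{cheap}
  |v|_X\le Ce^{-R}|v|\qquad(v\in\fc).
\end{equation}

\emph{Step 2: a good event.}
By Lemma~\ref{structure}(b) we can write
\[
  A_s=(1+\beta_s)(U_s\oplus N_s),
\]
with $\beta_s\in\cB$, and with $U_s$ acting on $\fw$ and $N_s$ on $\fa$.
Here $\|U_s^{\pm1}\|\le Ce^{\pm a_s}$, where $a_s:=\lambda(X_s)$ is a non-degenerate real
Brownian motion. Consider the unit intervals
\[
  I_j:=[(2j+1)R^2-1,(2j+1)R^2]\quad(0\le j\le k),\qquad
  J_j:=[2jR^2-1,2jR^2]\quad(1\le j\le k),
\]
so that $J_j$ lies between $I_{j-1}$ and $I_j$. Let $\mathcal E$ be the event that
\[
  a_s\ge R\ \text{ on all }I_j,\qquad a_s\le-R\ \text{ on all }J_j,\qquad
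  \sup_{s\le T}\|N_s^{-1}\|\le R^{C_0}.
\]
By Brownian scaling, the first two conditions hold with a probability that is bounded below
for large $R$. Applying Lemma~\ref{norms} to the neutral ideal $\fa$, we can thus fix $C_0$
such that $\mathbb P(\mathcal E)\ge c_0>0$ for large $R$.

For $w\in\fw$, the control $h_s:=\ind_{I_j}(s)U_s^{-1}w$ shows that on $\mathcal E$
\begin{equation}\label{control}
  \Bigl|w+\int_{I_j}\beta_sw\,ds\Bigr|_X\le Ce^{-R}|w|.
\end{equation}
If $\fa=\{0\}$, then $\beta=0$, and \eqref{cheap} is proved.

\emph{Step 3: the case $\fa\ne\{0\}$.}
Put $\gamma_j:=\int_{I_j}\beta_s\,ds-\int_{I_{j-1}}\beta_s\,ds\in\cB$ for $1\le j\le k$.
Subtracting two instances of \eqref{control} we find that on $\mathcal E$
\begin{equation}\label{gamma}
  |\gamma_jw|_X\le Ce^{-R}|w|\qquad(w\in\fw).
\end{equation}
The process $A$ solves $dA=A\circ d\bar W$, where $\bar W:=\ad(W)|_\fb$ is a non-degenerate
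Brownian motion in $\bar\fg$. We apply \eqref{skew} to $A$ and the abelian ideal $\cB$,
using the scalar product on $\bar\fg$ defined by $\bar W$. This gives independent Brownian
motions $\bar W'$ in $\cB$ and $\bar W''$ in $\cB^\perp$ such that
\[
  \beta_s=\int_0^sN_r\,d\bar W'_r\,U_r^{-1}+\beta''_s,
\]
where $U$, $N$ and $\beta''$, and hence also $\mathcal E$, are determined by $\bar W''$.

Condition on $\bar W''$ and on the increments of $\bar W'$ outside $J_1\cup\dots\cup J_k$.
Then $\gamma_j$ equals $\int_{J_j}N_r\,d\bar W'_r\,U_r^{-1}$ plus a constant.
So $\gamma_1,\dots,\gamma_k$ are independent Gaussian vectors in $\cB$.
On $\mathcal E$ and for $r\in J_j$, the map $B\mapsto N_rBU_r^{-1}$ of $\cB$ has an inverse
of norm at most $CR^{C_0}e^{-R}$. Consequently, $\gamma_j$ has standard deviation at least
$C^{-1}R^{-C_0}e^R$ in every direction.

We now use the usual distance-to-hyperplane argument for perturbed matrices
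(cf.\ \cite{sst06}). The span of the $\gamma_i$ with $i\ne j$ lies in a hyperplane of $\cB$.
Hence the conditional probability that $\gamma_j$ is within distance $1$ of this span is at
most $CR^{C_0}e^{-R}$. For large $R$ we obtain a subevent of $\mathcal E$ of probability at
least $c_0/2$ on which all $k$ distances exceed $1$. On this event the $\gamma_j$ form a
basis of $\cB$, and every $B\in\cB$ can be written as $\sum_jc_j\gamma_j$ with $|c_j|\le|B|$.
Then \eqref{gamma} yields $|Bw|_X\le Ce^{-R}|B|\,|w|$, and \eqref{cheap} follows from
Lemma~\ref{structure}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coupling}]
We argue by induction on $\dim G$. If $\fg$ is neutral, then the assertion follows from
(F1) and \eqref{polycase}. Otherwise let $\fc$ be as in Proposition~\ref{fibre}.
Since $G$ is simply connected, the normal subgroup $\exp\fc$ is closed and
$G':=G/\exp\fc$ is simply connected. Its Lie algebra is amenable, and the image of $X$ in
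$G'$ is the Brownian motion for the quotient scal$\mathrm{ar}$ product.
Let $C_1,c_1$ be the constants for $G'$, let $t\ge1$, and put $s:=C_1t$.

Take maximal couplings in $G'$ and lift them to $G$ by means of conditional distributions.
This produces random elements $g,x,x'$ of $G$ with the following properties: $g$ has law
$\mu_t$; given $g$, each of $x$ and $x'$ has law $\mu_s$; and with probability at least $c_1$,
\[
  x^{-1}gx'=\exp v\quad\text{for some }v\in\fc.
\]
Let $\rho$ be the representation from (F3), integrated to $G$. By Lemma~\ref{norms} we have
$\|\rho(x^{-1}gx')\|\le e^{C_2\sqrt t}$ outside an event of probability $c_1/2$.
Since $\rho(v)$ is nilpotent, it is a fixed polynomial in $\rho(\exp v)$.
As $\rho$ is faithful on $\fg$, there is thus a constant $C_3\ge R_0$ such that, with
probability at least $c_1/2$,
\[
  x^{-1}gx'=\exp v,\qquad v\in\fc,\quad|v|\le e^{R/2},\qquad\text{where }R:=C_3\sqrt t.
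\]
Let $C,c$ be as in Proposition~\ref{fibre} and $T:=CR^2$. By concavity and left invariance of
the overlap,
\begin{align*}
  \int_G\ov(\mu_{s+T},\delta_g*\mu_{s+T})\,d\mu_t(g)
  &\ge\E\ov(\delta_x*\mu_T,\delta_{gx'}*\mu_T)\\
  &=\E\ov(\mu_T,\delta_{x^{-1}gx'}*\mu_T)\ge\tfrac12c_1c.
\end{align*}
Since $s+T$ is a constant multiple of $t$, the induction step is complete.
\end{proof}

\section{Proof of Theorems~\ref{main}, \ref{manifold} and~\ref{homog}}\label{sec_proofs}

The first theorem is a combination of Theorem~\ref{decay} and Proposition~\ref{potential}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta>0$, and let $H$ be dominated with $E_0(H)>0$. We apply Theorem~\ref{decay} with
$s=\tau=t:=E_0(H)^{-1}\ln\frac2\theta$ and obtain
\[
  \|e^{-2tH}\|_{\infty\to\infty}\le\bigl(1-\tfrac18\theta^2\bigr)^{1/2}\le1-\tfrac1{16}\theta^2.
\]
The semigroup is contractive on $L_\infty$, so
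\[
  \|H^{-1}\|_{\infty\to\infty}\le2t\sum_{n\ge0}\bigl(1-\tfrac1{16}\theta^2\bigr)^n
  =\frac{32\,t}{\theta^2}\,.
\]
This is the upper bound.

Since $Q(L)\ge q(L+1)\ge1$, we may assume $\ln\frac1\theta>200$ in the proof of the lower
bound. Let $2\le N<\frac1{100}\ln\frac1\theta$, let $t,f,V$ be as in
Proposition~\ref{potential}, and put $H:=L+V$. By Duhamel's formula,
\[
  \|e^{-sH}f\|_1\ge1-\int_0^s\langle V,P_rf\rangle\,dr\ge\tfrac12\qquad(0\le s\le t).
\]
Hence $\|H^{-1}\|_{\infty\to\infty}=\|H^{-1}\|_{1\to1}\ge t/2$, and $q(H)\ge N/2$.
Now let $N\uparrow\frac1{100}\ln\frac1\theta$.
\end{proof}

For the second theorem we turn the potential into a Dirichlet boundary condition.

\begin{proof}[Proof of Theorem~\ref{manifold}]
The infimum in \eqref{kernel-cond} equals $\theta(-\Delta_M)$. One inequality follows from
the concavity of $\vartheta$, the other by letting $f$ tend to $\delta_x$.
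So \eqref{kernel-cond} implies \eqref{torsion}, by Theorem~\ref{main}.

Conversely, assume that $\theta(-\Delta_M)=0$. Let $N\ge6$, and let $t,f,\Lambda,V$ be as in
Proposition~\ref{potential}. The function
$\omega:=\int_0^\infty e^{-\Lambda s}P_sV\,ds\ge0$ solves $-\Delta\omega=V-\Lambda\omega$.
It is therefore of class $C^1$, and $D:=\{\omega<\frac13\}$ is open.
For real $\psi\in C_c^\infty(D)$ and $\eps>0$, testing the equation with
$\psi^2/(\omega+\eps)$ gives
\[
  \int\frac{V-\Lambda\omega}{\omega+\eps}\,\psi^2\le\int|\nabla\psi|^2,
  \quad\text{hence}\quad
  \int V\psi^2\le\frac13\int\bigl(|\nabla\psi|^2+\Lambda\psi^2\bigr).
\]
Combined with $\Lambda\int\psi^2\le\int(|\nabla\psi|^2+V\psi^2)$, this shows that
$E_0(-\Delta_D)\ge\Lambda/2$.

Let $X$ be the Brownian motion with initial density $f$. Then $e^{-\Lambda s}\omega(X_s)$
is a continuous non-negative supermartingale, with initial expectation
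\[
  \int_0^\infty e^{-\Lambda s}\langle V,P_sf\rangle\,ds\le e^{-N}+2e^{-\Lambda t}=3e^{-N}.
\]
By the maximal inequality, the probability that $X_s\notin D$ for some $s\le t/2$ is at most
$9e^{-N/2}\le\frac12$. Thus $\|u_D\|_\infty\ge t/4$ and
$E_0(-\Delta_D)\|u_D\|_\infty\ge N/8$. Since $N$ is arbitrary, \eqref{torsion} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homog}]
The manifold $M$ is complete with bounded curvature, hence stochastically complete.
The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) holds because
$u_M=\infty$.

Let $G_0$ be the identity component of the isometry group. Then $M=G_0/K$ with $K$ compact.
Extend the scalar product of the tangent space at the base point to an $\Ad(K)$-invariant
scalar product on the Lie algebra $\fg$ of $G_0$. For the resulting left-invariant metric,
$G_0\to M$ is a Riemannian submersion with compact, totally geodesic fibres of equal volume.
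In particular, it intertwines the Laplacians.

(iii)$\Rightarrow$(iv). Lifting test functions we obtain $\psi_n\in C_c^\infty(G_0)$ with
$\|\psi_n\|_2=1$ and $\|\nabla\psi_n\|_2\to0$, for the left Haar measure. It follows that
$\|\psi_n(\,\cdot\,g)-\psi_n\|_2\to0$, locally uniformly in $g\in G_0$.
Right translations multiply the norm by a power of the modular function, so $G_0$ is
unimodular. Its regular representation has almost invariant vectors, so $G_0$ is amenable.

(iv)$\Rightarrow$(i). A connected amenable Lie group is compact modulo its radical
(\cite[Chapter~3]{pat88}). Hence Section~\ref{sec_lie} applies to the universal cover $G$
of $G_0$. Since $G$ is unimodular, the generator of $X$ is the Laplacian of $G$.
Let $p_s$ be the density of $\mu_s$. Using the invariance of $\mu_s$ under inversion we get
\[
  \vartheta(p_s,t)=\int_G\aff(\mu_s,\mu_s*\delta_{g^{-1}})\,d\mu_t(g)
  =\int_G\aff(\mu_s,\delta_g*\mu_s)\,d\mu_t(g).
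\]
Theorem~\ref{coupling} gives $\vartheta(p_{Ct},t)\ge c$ for $t\ge1$, and then
$\vartheta(p_t,t)\ge c^C$ for $t\ge C$, by \eqref{logconv}.
For $t\le C$ we use \eqref{polycase}. So $\inf_t\vartheta(p_t,t)>0$.

The image of $X$ in $M$ is the Brownian motion on $M$. The affinity in \eqref{flip} does not
decrease under the projection $G\to M$, and all starting points in $M$ are equivalent.
Therefore \eqref{kernel-cond} holds, i.e., $\theta(-\Delta_M)>0$, and Theorem~\ref{main}
yields~(i).
\end{proof}

It remains to derive the corollary.

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) By concavity, $\theta(L)\ge\inf_t\int\aff(\mu_t,\mu_t*\delta_{-z})\,d\mu_t(z)$.
If $a_t\ge\frac12$, then the point $z=0$ contributes at least $\frac12$ to this integral.
If $a_t<\frac12$, then we estimate the integral from below by
\[
  \iint\sqrt{p_t(y)p_t(y+z)}\;p_t(z)\,dy\,dz\ge\iint_{|y+z|\le|y|}p_t(y)p_t(z)\,dy\,dz.
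\]
One has $|y+z|\le|y|$ whenever $|z|\le|y|$ and the angle between $z$ and $-y$ is at most
$\pi/3$. Let $\sigma_d$ be the normalized measure of a spherical cap of radius $\pi/3$.
Then the last integral is at least $\frac12(1-a_t)^2\sigma_d$.
Hence $\theta(L)\ge\sigma_d/8$, and Theorem~\ref{main} applies.

(b) We have $e^{-t\varphi(L)}=\int P_s\,\eta_t(ds)$ with probability measures $\eta_t$ on
$[0,\infty)$. Let $f$ be a density and $w:=e^{-t\varphi(L)}f$. Since $\vartheta$ is concave
in the first variable and non-increasing in the second,
\[
  \bigl\langle\sqrt w,e^{-t\varphi(L)}\sqrt w\,\bigr\rangle
  \ge\iint_{\tau\le s}\vartheta(P_sf,\tau)\,\eta_t(ds)\,\eta_t(d\tau)\ge\tfrac12\theta(L).
\]
The last assertion of (b) follows from Theorem~\ref{main}.

(c) By Theorem~\ref{main} we have $\theta:=\theta(L)>0$. For a density $f$ and $w:=P_tf$,
the inequality $\sqrt{P_tw}\ge P_t\sqrt w$ gives $\int\sqrt{w\,P_tw}\,dm\ge\theta$, and hence
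\[
  \|w-P_tw\|_1\le\|\sqrt w-\sqrt{P_tw}\,\|_2\,\|\sqrt w+\sqrt{P_tw}\,\|_2\le2\sqrt{1-\theta^2}.
\]
The norm of an operator on $L_1$ can be computed on densities, so
$\sup_t\|P_t-P_{2t}\|_{1\to1}<2$. We conclude by the argument of Beurling and Kato
\cite{beu70,kat70}. The identity $(1+P_t)(2-P_t)=2+(P_t-P_{2t})$ shows that $1+P_t$ is
invertible on $L_1$, with a bound that is uniform in $t$. It follows that
\[
  \bigl(L\mp\tfrac{i\pi}{t}\bigr)^{-1}=(1+P_t)^{-1}\int_0^te^{\pm i\pi s/t}P_s\,ds
\]
has norm at most $Ct$ on $L_1$. For a bounded $C_0$-semigroup, this resolvent estimate on the
imaginary axis implies bounded analyticity (\cite[Section~3.7]{abhn11}).
In particular $\|LP_t\|_{1\to1}\le C/t$, which gives the last assertion in view of
Theorem~\ref{homog}.
\end{proof}

\end{document}
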